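\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bbm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\st}{\leq_{st}}
\newcommand{\QS}{\mathrm{QS}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{The scoring rules minimized by isotonic conditional laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
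\maketitle

\begin{abstract}
Isotonic conditional laws (ICL) are known to minimize the expected score under mixtures of elementary threshold or quantile scores. We turn this universality theorem into a characterization. For finitely supported forecasts, ICL is optimal under a scoring rule with continuous entropy if and only if the rule is a mixture of generalized quantile scores with monotone tie-breaking, plus a penalty outside the support. This class is strictly larger than the known one, and ICL is optimal for it on every probability space. For general forecasts, optimality of ICL forces the entropy to be that of such a mixture, and if the rule is continuous in the forecast, it forces the rule itself to be one. In particular, the threshold-weighted versions of the continuous ranked probability score are the only kernel scores under which ICL is optimal.
\end{abstract}

\section{Introduction}

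Suppose that a real random variable $Y$ is to be predicted from a covariate in a partially ordered space, and that larger covariates should give stochastically larger predictions. The covariate and its order can be encoded in a $\sigma$-lattice $\A$. Building on Brunk (1963, 1965), Arnold and Ziegel (2023) construct the \emph{isotonic conditional law (ICL)} $P_{Y\mid\A}$ as the natural prediction in this setting. Under an empirical measure, it is the isotonic distributional regression (IDR) of Henzi et al.\ (2021).

The main property of this prediction is that it minimizes many loss functions at once. Henzi et al.\ (2021, Theorem 2.2) prove that IDR is optimal under all mixtures of the elementary threshold or quantile scores of Ehm et al.\ (2016). These include the continuous ranked probability score (CRPS) and its weighted versions (Gneiting and Ranjan, 2011). Arnold and Ziegel (2023, Theorem 4.2) extend this universality theorem to ICL, where the quantile part is stated under an assumption on the joint law of $Y$ and the predicted quantile. Both theorems give sufficient conditions. They leave open for which other scoring rules ICL is optimal, and we are not aware of an earlier necessary condition.

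We answer this question for scoring rules whose entropy is continuous along line segments, as it is for every proper rule with finite expected scores. Theorem \ref{thm:universality} proves optimality for a strictly larger class, with no assumption on $(Y,\A)$, and says exactly which of these rules have ICL as their only minimizer. Theorem \ref{thm:finite} shows that for finitely supported forecasts, the setting of IDR, no further rule exists. It assumes no continuity or differentiability of the rule itself. Theorem \ref{thm:general} gives the converse for general forecasts. It identifies the entropy of every rule under which ICL is optimal, and it shows that among continuous rules, the sums of the two previously known types are the only ones. For discontinuous rules and forecasts of infinite support, we do not classify the values of the rule at ties and on null sets of the forecast.

Our proof of optimality uses the level set method of Brunk and Johansen (1970) and Jordan et al.\ (2022); for samples, see also M\"osching and D\"umbgen (2020). The converse rests on a locality property (Lemma \ref{lem:local}): if ICL is optimal, then the difference between the scores at two atoms of a forecast depends only on the cdf between them. This reduces the problem to binary outcomes, where we use the representation of Schervish (1989). Related in spirit are the separability theorem of Fissler and Ziegel (2016) for scores of finitely many quantiles, and the study of isotonic regression for bivariate functionals by M\"uhlemann and Ziegel (2022).

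Statement numbers of Arnold and Ziegel refer to their preprint of July 2023. We have not consulted the journal version of 2025. According to Resin et al.\ (2026), it contains quantile calibration in the form of two inequalities. We therefore claim no novelty for that property, or for the mere removal of the assumption on the joint law. Section \ref{sec:calibration} contains the stronger calibration property that we need, and it settles a related conjecture from the preprint. The proofs of the three theorems and of Proposition \ref{prop:calibration} are given in the appendix.

\section{Isotonic conditional laws and scoring rules}

\subsection{Isotonic conditional laws}

We identify a distribution $F$ on $\R$ with its cdf, and write $F\st G$ if $F(z)\ge G(z)$ for all $z$. The lower and upper $\alpha$-quantiles are $F^{-1}(\alpha)=\inf\{z\mid F(z)\ge\alpha\}$ and $F_+^{-1}(\alpha)=\inf\{z\mid F(z)>\alpha\}$. A \emph{half-line} is a set of the form $(-\infty,z)$, $(-\infty,z]$, $\emptyset$ or $\R$. Increasing means nondecreasing.

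A \emph{$\sigma$-lattice} $\A$ is a family of events that contains $\emptyset$ and $\Omega$ and is stable under countable unions and intersections. We identify events that differ by a null set. A random variable $X$ is \emph{$\A$-measurable} if $\{X>x\}\in\A$ for all $x$, and $\LL(X)$ is the smallest $\sigma$-lattice with this property. For bounded $W$, the $L_2$-projection $\E(W\mid\A)$ onto the cone of $\A$-measurable variables is the unique $\A$-measurable $X$ with $\E(W\one_C)\le\E(X\one_C)$ for $C\in\A$ and $\E(W\one_C)=\E(X\one_C)$ for $C\in\sigma(X)$ (Brunk, 1963, 1965).

Let $\GG_\A$ be the class of random distributions $G$ such that $1-G(z)$ is $\A$-measurable for all $z$. The ICL is the almost surely unique $F=P_{Y\mid\A}\in\GG_\A$ with $1-F(z)=\E(\one\{Y>z\}\mid\A)$ for all $z$ (Arnold and Ziegel, 2023, Theorem 2.1). Since projections are continuous, every half-line $I$ satisfies
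\begin{equation}\label{eq:brunk}
\E\big[(\one\{Y\in I\}-F(I))\one_C\big]\ge0\quad\text{for }C\in\A,\qquad\text{with equality for }C\in\sigma(F(I)).
\end{equation}

\begin{exmp}[Two-group problems]
Let $\A=\{\emptyset,C,\Omega\}$ with $\prob(C)=1/2$, and let $Y$ have law $Q_0$ given $C^c$ and $Q_1$ given $C$. Then $\GG_\A$ consists of the pairs $G_0\st G_1$, and the ICL is the pair of cdfs
\begin{equation}\label{eq:two}
F_0=\max\{Q_0,(Q_0+Q_1)/2\},\qquad F_1=\min\{Q_1,(Q_0+Q_1)/2\}.
\end{equation}
\end{exmp}

\subsection{Scoring rules}

Let $\PP_0$ be the class of finitely supported distributions. Throughout, $\PP\supseteq\PP_0$ is a convex class of distributions which, with the law of $Z$, contains the laws of $Z\wedge c$ and $Z\vee c$ for all $c\in\R$. Examples are $\PP_0$, the laws with finite mean, and all laws.

A \emph{scoring rule} is a Borel map $S:\PP\times\R\to[0,\infty]$ with $S(\delta_y,y)=0$. We write $S(F,G)=\int S(F,y)\diff G(y)$ and call $e(F)=S(F,F)$ the \emph{entropy}. The rule is \emph{proper} if $S(F,G)\ge e(G)$ for all $F,G\in\PP$. For proper rules, our normalization amounts to subtracting $S(\delta_y,y)$.

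\begin{defn}
A scoring rule is \emph{regular} if $e$ is finite and $s\mapsto e((1-s)F+sG)$ is continuous on $[0,1]$ for all $F,G\in\PP$. It is \emph{ICL-optimal} on $\PP$ if
\[
\E S(P_{Y\mid\A},Y)\le\E S(G,Y)\quad\text{for all $\PP$-valued }G\in\GG_\A,
\]
on every probability space and for all $Y$ and $\A$ such that $P_{Y\mid\A}$ takes values in $\PP$.
\end{defn}

The trivial lattice shows that ICL-optimal rules are proper. A proper rule with $S(F,G)<\infty$ for all $F,G\in\PP$ is regular, because along a segment its entropy is an infimum of finite affine functions. Rules with infinite values, such as $-\log F(\{y\})$ on $\PP_0$, can be regular as well.

\section{Universality of ICL}

\subsection{Quantile mixtures}

Let $\QS_\alpha(x,y)=(\one\{y\le x\}-\alpha)(x-y)$ be the quantile score.

\begin{defn}
A \emph{quantile triple} $(\alpha,g,\tau)$ consists of a level $\alpha\in(0,1)$, an increasing function $g:\R\to\R$, and a Borel function $\tau$ on $\{(a,b)\mid a\le b\}$ that is increasing in both arguments and satisfies $g(a)\le\tau(a,b)\le g(b)$. It defines the functional
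\[
T(F)=\tau\big(F^{-1}(\alpha),F_+^{-1}(\alpha)\big).
\]
A \emph{quantile mixture} is a scoring rule
\begin{equation}\label{eq:mixture}
S(F,y)=\int_\Theta\QS_{\alpha_\theta}\big(T_\theta(F),g_\theta(y)\big)\diff\nu(\theta),
\end{equation}
where $\nu$ is $\sigma$-finite and $(\alpha_\theta,g_\theta,\tau_\theta)$ is a jointly measurable family of triples. The mixture is \emph{standard} if $\Theta=(0,1)$ and $\alpha_\theta=\theta$, and it is \emph{lower} if $\tau_\theta(a,b)=g_\theta(a)$. A \emph{penalty} is a Borel function $\pi(F,y)\in[0,\infty]$ that vanishes for $y\in\supp F$.
\end{defn}

Thus $\tau$ breaks the tie when the quantile is not unique. With the half-lines $I_\eta=\{g\le\eta\}$, we have
\begin{equation}\label{eq:layer}
\QS_\alpha(x,g(y))=\int_\R\big[(1-\alpha)\one\{y\in I_\eta,\,x>\eta\}+\alpha\one\{y\notin I_\eta,\,x\le\eta\}\big]\diff\eta.
\end{equation}
If $F(I_\eta)<\alpha$, then $F^{-1}(\alpha)\notin I_\eta$, and if $F(I_\eta)>\alpha$, then $F_+^{-1}(\alpha)\in I_\eta$. Hence
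\begin{equation}\label{eq:decision}
F(I_\eta)<\alpha\ \Rightarrow\ T(F)>\eta,\qquad F(I_\eta)>\alpha\ \Rightarrow\ T(F)\le\eta.
\end{equation}
Put $\kappa_\alpha(u)=\min\{(1-\alpha)u,\alpha(1-u)\}$ and $I_{\theta,\eta}=\{g_\theta\le\eta\}$. By \eqref{eq:layer} and \eqref{eq:decision}, the entropy of \eqref{eq:mixture} does not depend on the $\tau_\theta$ and equals
\begin{equation}\label{eq:entropy}
e^*(F)=\int_\Theta\int_\R\kappa_{\alpha_\theta}\big(F(I_{\theta,\eta})\big)\diff\eta\diff\nu(\theta).
\end{equation}

The two classes of Arnold and Ziegel (2023, Theorem 4.2) are the lower mixtures in which all $g_\theta$ have the form $\one_{(z,\infty)}$, or all have the form $\one_{[z,\infty)}$. (Their threshold scores at level $1$ are penalties.) Conversely, splitting \eqref{eq:layer} into closed and open half-lines writes a lower mixture with finite entropy on $\PP_0$ as a sum of one rule from each class.

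\subsection{ICL as a minimizer of quantile mixtures}

\begin{thm}[Universality of ICL]\label{thm:universality}
Let $Y$ be any random variable, $\A$ any $\sigma$-lattice, and $F=P_{Y\mid\A}$.
\begin{enumerate}
\item For every quantile triple, $T(F)$ minimizes $\E\,\QS_\alpha(X,g(Y))$ over all $\A$-measurable $X$.
\item If $S$ is the sum of a quantile mixture and a penalty, then $F$ minimizes $\E S(G,Y)$ over $G\in\GG_\A$.
\item Suppose in addition that for all $a<b$ and all nonempty open intervals $J\subseteq(0,1)$,
\begin{equation}\label{eq:strict}
\nu\{\theta\mid\alpha_\theta\in J,\ g_\theta(a)<g_\theta(b)\}>0.
\end{equation}
Then $F$ is the almost surely unique minimizer whenever $\E S(F,Y)<\infty$. If \eqref{eq:strict} fails, then the minimizer is not unique for some two-valued $Y$ and trivial $\A$.
\end{enumerate}
\end{thm}

The uniqueness statements in the theorem of Arnold and Ziegel have to be read with condition \eqref{eq:strict}. The next example shows that tie-breaking gives new rules.

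\begin{exmp}
Let $S(F,y)=\QS_{1/2}(T(F),y)$ with $\tau(a,b)=\log((\exp a+\exp b)/2)$, and write $D_{ab}=(\delta_a+\delta_b)/2$. Every lower mixture, with or without a penalty, has $S(D_{02},0)=S(D_{01},0)+S(D_{12},1)$. For the present rule, this would mean $\tau(0,2)=2\tau(0,1)$, which is false.
\end{exmp}

\subsection{The converse for finitely supported forecasts}

\begin{thm}[Characterization of ICL-optimal rules]\label{thm:finite}
For a regular scoring rule $S$ on $\PP_0$, the following are equivalent.
\begin{enumerate}
\item $S$ is ICL-optimal on $\PP_0$.
\item The ICL minimizes the expected score in every two-group problem with $Q_0,Q_1\in\PP_0$.
\item $S$ is the sum of a standard quantile mixture and a penalty.
\end{enumerate}
\end{thm}

In particular, the rules for which IDR is optimal on all weighted samples are exactly those in the third statement. Formula \eqref{eq:entropy} gives a simple necessary condition. With $e_{ab}(u)=e(u\delta_a+(1-u)\delta_b)$, an ICL-optimal regular rule must satisfy
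\begin{equation}\label{eq:additive}
e_{ab}=e_{ac}+e_{cb}\quad\text{for all }a<c<b.
\end{equation}
This excludes the logarithmic and the quadratic score of the probability mass function, for which $e_{ab}$ is nonzero and independent of $a$ and $b$.

\begin{cor}
Let $S(F,y)=\E k(X,y)-\frac12\E k(X,X')$ be a proper kernel score on $\PP_0$, where $X,X'$ are independent with law $F$, and $k$ is real-valued and symmetric with $k(y,y)=0$. Then $S$ is ICL-optimal if and only if $k(x,y)=|g(x)-g(y)|$ for an increasing function $g$.
\end{cor}

\begin{proof}
Here $e_{ab}(u)=u(1-u)k(a,b)\ge0$, so \eqref{eq:additive} forces this form. Conversely, $S(F,y)$ is then the CRPS of the law of $g(X)$ at $g(y)$, which equals $2\int_0^1\QS_\alpha(g(F^{-1}(\alpha)),g(y))\diff\alpha$.
\end{proof}

\begin{rem}
Regularity cannot be dropped from Theorem \ref{thm:finite}. Let $S(F,y)$ be the squared length of the convex hull of $\supp F$ if $y$ lies in this hull, and $\infty$ otherwise. Suppose that $G\in\GG_\A$ has finite expected score, and let $F=P_{Y\mid\A}$. Then $C=\{G(z)<1\}\in\A$ contains $\{Y>z\}$. So $(1-F(z))\one_C$ is $\A$-measurable and at least as close to $\one\{Y>z\}$ as $1-F(z)$, whence $F(z)=1$ on $C^c$. With the symmetric argument, the hull of $\supp F$ lies in that of $\supp G$. As $Y\in\supp F$ by Proposition \ref{prop:calibration}, the rule is ICL-optimal on $\PP_0$. However, it violates \eqref{eq:additive}.
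\end{rem}

\subsection{The converse for general forecasts}

We call a scoring rule \emph{continuous} if $S((1-s)F+s\delta_y,y)\to S(F,y)$ as $s\downarrow0$, for all $F\in\PP$ and $y\in\R$. We say that $F$ \emph{has no ties} for a standard mixture if $F(I_{\alpha,\eta})\ne\alpha$ for $(\nu\otimes\mathrm{Leb})$-almost all $(\alpha,\eta)$. If $\nu$ has no atoms and the $g_\alpha$ are continuous, then no distribution has ties.

\begin{thm}\label{thm:general}
Every quantile mixture with finite entropy on $\PP$ is regular and ICL-optimal. Conversely, if $S$ is regular and ICL-optimal on $\PP$, then there is a lower standard quantile mixture $S^*$ with the following properties.
\begin{enumerate}
\item $S$ and $S^*$ have the same entropy on all of $\PP$.
\item If $F\in\PP$ has no ties, then $S(F,y)\ge S^*(F,y)$ for all $y$, with equality for $F$-almost all $y$.
\item If $S$ is continuous, then $S=S^*$ on $\PP\times\R$.
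\end{enumerate}
In particular, a continuous regular rule is ICL-optimal if and only if it is a lower quantile mixture.
\end{thm}

\section{Calibration properties of ICL}\label{sec:calibration}

Theorem \ref{thm:universality} allows arbitrary monotone tie-breaking because ICL is calibrated given both endpoints of its quantile interval.

\begin{prop}\label{prop:calibration}
Let $F=P_{Y\mid\A}$, $\alpha\in(0,1)$, $L=F^{-1}(\alpha)$ and $U=F_+^{-1}(\alpha)$. Then, almost surely, $Y\in\supp F$ and
\begin{equation}\label{eq:calibration}
\prob(Y<U\mid L,U)\le\alpha\le\prob(Y\le L\mid L,U).
\end{equation}
\end{prop}

Arnold and Ziegel (2023, after Lemma 6.8) conjecture that, for any identifiable functional, $X$ is the conditional functional of $Y$ given $\LL(X)$ if and only if it is the conditional functional given $\sigma(X)$. This is true if the functional is understood as an interval, and hence for all functionals of singleton type.

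\begin{prop}
Let $V(x,y)$ be increasing and left-continuous in $x$ and Borel in $y$, with $\E|V(x,Y)|<\infty$ for all $x$. For a random variable $X$, put $v(x)=\int V(x,y)\diff P_{Y\mid X}(y)$. The following are equivalent.
\begin{enumerate}
\item For every $\eta$, the event $\{X\ge\eta\}$ minimizes $\E[V(\eta,Y)\one_C]$ over $C\in\LL(X)$.
\item The same holds over $C\in\sigma(X)$.
\item Almost surely, $\sup\{x\mid v(x)<0\}\le X\le\inf\{x\mid v(x)>0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
The second statement implies the first. The first gives, for $a<b$,
\[
\E[V(a,Y)\one\{a\le X<b\}]\le0\le\E[V(b,Y)\one\{a\le X<b\}].
\]
By monotonicity of $V$, the signed measure $B\mapsto\E[V(\eta,Y)\one\{X\in B\}]$ is therefore nonpositive on $[\eta,\infty)$ and nonnegative on $(-\infty,\eta)$, which is the second statement. That statement says that almost surely $v(\eta)\le0$ on $\{X\ge\eta\}$ and $v(\eta)\ge0$ on $\{X<\eta\}$. Since $v$ is increasing and left-continuous, this is equivalent to the third.
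\end{proof}

For the lower quantile, in which the conjecture is phrased, it fails even under absolute continuity.

\begin{exmp}
Let $X$ be uniform on $(0,1)$, and let $K\subseteq(0,1)$ be closed and nowhere dense with positive measure. Given $X=x$, let $Y$ be uniform on the union of $(x,x+1)$ and $(x-1-\one_K(x),\,x-\one_K(x))$. The conditional medians form the interval $[X-\one_K(X),X]$, which contains $X$. Hence any $\LL(X)$-measurable minimizer $f(X)$ of the expected score $\QS_{1/2}$, with $f$ increasing, is a conditional median. So $f(x)=x$ for almost all $x\notin K$, and then for all $x\in(0,1)$ by monotonicity. By Theorem \ref{thm:universality}, $P_{Y\mid\LL(X)}^{-1}(1/2)=X$. But the lower median of $Y$ given $X$ is $X-\one_K(X)$. Thus Lemma 6.8 of the preprint does not hold as stated, and quantile calibration of ICL should be expressed by inequalities, as in \eqref{eq:calibration}.
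\end{exmp}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item S.~Arnold and J.~Ziegel (2023). Isotonic conditional laws. Preprint, arXiv:2307.09032. Journal version: \emph{Bernoulli}, 2025.
\item H.~D. Brunk (1963). On an extension of the concept conditional expectation. \emph{Proc. Am. Math. Soc.}, 14:298--304.
\item H.~D. Brunk (1965). Conditional expectation given a $\sigma$-lattice and applications. \emph{Ann. Math. Stat.}, 36:1339--1350.
\item H.~D. Brunk and S.~Johansen (1970). A generalized Radon--Nikodym derivative. \emph{Pacific J. Math.}, 34:585--617.
\item W.~Ehm, T.~Gneiting, A.~Jordan and F.~Kr\"uger (2016). Of quantiles and expectiles: Consistent scoring functions, Choquet representations and forecast rankings. \emph{J. R. Stat. Soc. B}, 78:505--562.
\item T.~Fissler and J.~F. Ziegel (2016). Higher order elicitability and Osband's principle. \emph{Ann. Stat.}, 44:1680--1707.
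\item T.~Gneiting and A.~E. Raftery (2007). Strictly proper scoring rules, prediction, and estimation. \emph{JASA}, 102:359--378.
\item T.~Gneiting and R.~Ranjan (2011). Comparing density forecasts using threshold- and quantile-weighted scoring rules. \emph{J. Bus. Econ. Stat.}, 29:411--422.
\item A.~Henzi, J.~F. Ziegel and T.~Gneiting (2021). Isotonic distributional regression. \emph{J. R. Stat. Soc. B}, 83:963--993. Numbering as in arXiv:1909.03725.
\item A.~I. Jordan, A.~M\"uhlemann and J.~F. Ziegel (2022). Characterizing the optimal solutions to the isotonic regression problem for identifiable functionals. \emph{Ann. Inst. Stat. Math.}, 74:489--514.
\item A.~M\"osching and L.~D\"umbgen (2020). Monotone least squares and isotonic quantiles. \emph{Electron. J. Stat.}, 14:24--49.
\item A.~M\"uhlemann and J.~Ziegel (2022). Isotonic regression for elicitable functionals and their Bayes risk. \emph{Electron. J. Stat.}, 16:3836--3860.
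\item J.~Resin, L.~Yang and T.~Gneiting (2026). Hierarchies of calibration: Classification meets regression. Preprint, arXiv:2606.03245.
\item M.~J. Schervish (1989). A general method for comparing probability assessors. \emph{Ann. Stat.}, 17:1856--1879.
\end{list}

\appendix

\section{Proofs of Proposition \ref{prop:calibration} and Theorem \ref{thm:universality}}

Let $F=P_{Y\mid\A}$. For a half-line $I$, a level $\alpha\in[0,1]$ and an event $C$, put
\[
w_I^\alpha(C)=\E[(\one\{Y\in I\}-\alpha)\one_C].
\]
By \eqref{eq:brunk}, we have $w_I^\alpha(C)\ge\E[(F(I)-\alpha)\one_C]$ for $C\in\A$, with equality if $C\in\sigma(F(I))$. Hence $\{F(I)<\alpha\}$ and $\{F(I)\le\alpha\}$ both minimize $w_I^\alpha$ over $\A$, and
\begin{equation}\label{eq:regret}
w_I^\alpha(C)-\min_\A w_I^\alpha\ge\E\big[|F(I)-\alpha|\,\one_{C\triangle\{F(I)<\alpha\}}\big],\qquad C\in\A.
\end{equation}
Comparing a minimizer $C_*$ with $C_*\cup C$ and $C_*\cap C$ gives
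\begin{equation}\label{eq:exchange}
w_I^\alpha(C\setminus C_*)\ge0\ge w_I^\alpha(C_*\setminus C),\qquad C\in\A.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:calibration}]
Let $a<b$, $I=(-\infty,a]$, $J=(-\infty,b)$ and $0\le\beta\le\gamma\le1$. The event $R=\{F(I)\ge\beta,F(J)\le\gamma\}$ equals $\{F(J)\le\gamma\}\setminus\{F(I)<\beta\}$. So \eqref{eq:exchange} yields
\begin{equation}\label{eq:cell}
w_I^\beta(R)\ge0\ge w_J^\gamma(R),\qquad\text{and hence}\qquad\prob(\{a<Y<b\}\cap R)\le(\gamma-\beta)\prob(R).
\end{equation}
The events $R$ with $(\beta,\gamma)=(k/n,(k+1)/n)$, $0\le k<n$, cover $\{F((a,b))=0\}$, and each point lies in at most two of them. Thus $\prob(a<Y<b,\,F((a,b))=0)\le2/n$ for all $n$. A union over rational $a,b$ shows that $Y\in\supp F$ almost surely. In particular, $\prob(L<Y<U)=0$.

For $\beta=\gamma=\alpha$, the event $R$ is $R_{ab}=\{L\le a,U\ge b\}$. Since $w_I^\alpha\le w_J^\alpha$, \eqref{eq:cell} gives $w_I^\alpha(R_{ab})=0$. On $R_{ab}$, the events $\{Y\le a\}$, $\{Y\le L\}$ and $\{Y<U\}$ agree almost surely. For fixed $a_0<b_0$, the events $R_{ab}$ with $a\le a_0$ and $b\ge b_0$ form a $\pi$-system that generates the trace of $\sigma(L,U)$ on $R_{a_0b_0}$. Therefore
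\begin{equation}\label{eq:tie}
\prob(Y<U\mid L,U)=\prob(Y\le L\mid L,U)=\alpha\quad\text{on }\{L<U\}.
\end{equation}

Next, $\{L>b\}=\{F(b)<\alpha\}$ and $\{U\ge a\}=\{F(a-)\le\alpha\}$. So \eqref{eq:exchange} gives
\[
\prob(Y\le b,\,a<L\le b)\ge\alpha\,\prob(a<L\le b),\qquad
\prob(Y<a,\,a\le U<b)\le\alpha\,\prob(a\le U<b).
\]
Summing over finer and finer partitions of an interval, we obtain $\prob(Y\le L\mid L)\ge\alpha$ and $\prob(Y<U\mid U)\le\alpha$. By \eqref{eq:tie}, the event $\{L<U\}$ contributes zero to $\E[(\one\{Y\le L\}-\alpha)\one\{L\in B\}]$ and to $\E[(\one\{Y<U\}-\alpha)\one\{U\in B\}]$ for Borel sets $B$. Hence \eqref{eq:calibration} also holds on $\{L=U\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universality}]
We first show that $T(G)$ is $\A$-measurable for $G\in\GG_\A$. The variables $L'=G^{-1}(\alpha)$ and $U'=\lim_nG^{-1}(\alpha+1/n)$ are $\A$-measurable. Let $K\subseteq\{\tau>\eta\}$ be compact. The event that $(L',U')\ge k$ for some $k\in K$ equals
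\[
\bigcap_n\bigcup_q\{L'>q_1,U'>q_2\},
\]
where $q$ runs through the rational points with $q\ge k-(1/n,1/n)$ for some $k\in K$. This event belongs to $\A$ and lies between $\{(L',U')\in K\}$ and $\{T(G)>\eta\}$. Inner regularity of the law of $(L',U')$ gives $\{T(G)>\eta\}\in\A$.

By \eqref{eq:layer},
\begin{equation}\label{eq:levelsets}
\E\,\QS_\alpha(X,g(Y))=\int_\R\big[w_{I_\eta}^\alpha(\{X>\eta\})+\alpha\,\prob(Y\notin I_\eta)\big]\diff\eta,
\end{equation}
with a nonnegative integrand. For the first part, it suffices to show that $\{T(F)>\eta\}$ minimizes $w_I^\alpha$ for $I=I_\eta$. The event $\{L\notin I\}$ is a minimizer. This is trivial for $I\in\{\emptyset,\R\}$. For $I=(-\infty,z]$ the event equals $\{F(I)<\alpha\}$, and for $I=(-\infty,z)$ the claim follows from the closed case by dominated convergence. Now $\{T(F)>\eta\}$ is the disjoint union of $\{L\notin I\}$ and an event $R\in\sigma(L,U)$ on which $L\in I$ and $U\notin I$. On $R$ we have $L<U$, and $\{Y\in I\}=\{Y\le L\}$ almost surely. So $w_I^\alpha(R)=0$ by \eqref{eq:tie}.

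The second part follows from Tonelli's theorem, because $\pi(F,Y)=0$ almost surely.

For the third part, let $G\in\GG_\A$ with $\prob(G\ne F)>0$. By right-continuity, there are $a<b$ and $\alpha_1<\alpha_2$ such that $\{F(b)<\alpha_1,G(a)>\alpha_2\}$ or $\{G(b)<\alpha_1,F(a)>\alpha_2\}$ has positive probability. Let $\alpha_\theta\in(\alpha_1,\alpha_2)$ and $g_\theta(a)\le\eta<g_\theta(b)$. On that event, $\alpha_\theta$ lies strictly between $F(I_{\theta,\eta})$ and $G(I_{\theta,\eta})$. By \eqref{eq:decision} and \eqref{eq:regret}, the integrand in \eqref{eq:levelsets} is strictly larger for $T_\theta(G)$ than for $T_\theta(F)$. These $(\theta,\eta)$ have positive measure by \eqref{eq:strict}, so $G$ is not a minimizer. If \eqref{eq:strict} fails for some $a,b,J$, then all forecasts $u\delta_a+(1-u)\delta_b$ with $u\in J$ receive the same scores at $a$ and at $b$. If $Y$ has one of these laws and $\A$ is trivial, they are all minimizers.
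\end{proof}

\section{Proof of Theorem \ref{thm:finite}}

Let $S$ be regular and proper on $\PP$, and let $F_s=(1-s)F+sG$ with $F,G\in\PP$. For $0<s<1$, the quantity $\psi(s)=S(F_s,G)-S(F_s,F)$ is finite, and $e(F_r)\le S(F_s,F_r)=e(F_s)+(r-s)\psi(s)$. Thus $\psi$ is a supergradient of the continuous concave function $s\mapsto e(F_s)$, as in Gneiting and Raftery (2007), and
\begin{equation}\label{eq:envelope}
e(G)-e(F)=\int_0^1\psi(s)\diff s.
\end{equation}
Moreover, $e(F)\le S(F_s,F)\le(e(F_s)-se(G))/(1-s)$, so that
\begin{equation}\label{eq:endpoint}
S(F_s,F)\to e(F)\quad\text{as }s\downarrow0.
\end{equation}

\begin{lem}[Locality]\label{lem:local}
Let $S$ be regular on $\PP$, and suppose that the ICL is optimal in every two-group problem in which it lies in $\PP$. Let $F\st G$ be in $\PP$, and let $\mu\st\mu'$ be distributions such that, for some $t>0$, the measures $t\mu$ and $t\mu'$ are bounded above by each of the measures $F$ and $G$. If $F(z)=G(z)$ whenever $\mu(z)\ne\mu'(z)$, then
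\[
S(F,\mu')-S(F,\mu)=S(G,\mu')-S(G,\mu).
\]
\end{lem}

\begin{proof}
Two identical groups show that $S$ is proper. Put $\varphi(s)=S(F_s,\mu')-S(F_s,\mu)$, which is finite on $[0,1]$, and $d(r,s)=S(F_r,F_s)-e(F_s)\ge0$. For $s\le s'$, consider the two-group problem
\[
Q_0=F_s+t(\mu'-\mu),\qquad Q_1=F_{s'}-t(\mu'-\mu).
\]
Where $\mu(z)=\mu'(z)$, we have $Q_0(z)=F_s(z)\ge F_{s'}(z)=Q_1(z)$. Elsewhere $Q_0(z)<Q_1(z)$, and their average is $F_s(z)=F_{s'}(z)$. By \eqref{eq:two}, the ICL is $(F_s,F_{s'})$.

Comparing the ICL $(F_s,G)$ with the competitor $(F_r,G)$ gives $t(\varphi(s)-\varphi(r))\le d(r,s)$. Comparing the ICL $(F,F_s)$ with $(F,F_r)$ gives $t(\varphi(r)-\varphi(s))\le d(r,s)$. Hence
\begin{equation}\label{eq:key}
t|\varphi(s)-\varphi(r)|\le d(r,s)\quad\text{for all }r,s\in[0,1].
\end{equation}
For $0<r<s<1$, we have $d(r,s)\le d(r,s)+d(s,r)=(s-r)(\psi(r)-\psi(s))$. Divide $[r,s]$ into $n$ equal parts and apply this bound to each. The sum telescopes, and
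\[
t|\varphi(s)-\varphi(r)|\le(s-r)(\psi(r)-\psi(s))/n\to0.
\]
So $\varphi$ is constant on $(0,1)$. By \eqref{eq:endpoint}, $d(r,0)\to0$ as $r\downarrow0$ and $d(r,1)\to0$ as $r\uparrow1$. Now \eqref{eq:key} gives $\varphi(0)=\varphi(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The third statement implies the first by Theorem \ref{thm:universality}, and the first implies the second. Assume the second. For $a<b$, write
\[
D_{ab}(u)=u\delta_a+(1-u)\delta_b,\qquad\beta_{ab}(u)=S(D_{ab}(u),a)-S(D_{ab}(u),b).
\]
The function $e_{ab}(u)=e(D_{ab}(u))$ is continuous and concave, vanishes at $0$ and $1$, and has supergradient $\beta_{ab}(u)$ at $u\in(0,1)$. We set $e_{aa}=0$.

\medskip\noindent\emph{Step 1: Reduction to two-point laws.}
Let $F\in\PP_0$ have atoms $z_0<\dots<z_m$, and put $u_k=F(z_{k-1})$. Abbreviate the index pair $z_{k-1}z_k$ by $k$, and let $y^{(k)}$ be the point of $[z_{k-1},z_k]$ nearest to $y$. Moving all mass above $z_k$ to $z_k$ makes $F$ stochastically smaller. Then moving all mass below $z_{k-1}$ to $z_{k-1}$ makes it larger and results in $D_k(u_k)$. Neither operation changes the cdf on $[z_{k-1},z_k)$. Two applications of Lemma \ref{lem:local} with $\mu=\delta_{z_{k-1}}$ and $\mu'=\delta_{z_k}$ give
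\[
S(F,z_k)-S(F,z_{k-1})=-\beta_k(u_k).
\]
The same holds for the laws on the segment from $\delta_{z_0}$ to $F$, so on this segment $\psi(s)=-\sum_k(1-u_k)\beta_k(1-s(1-u_k))$. By \eqref{eq:envelope},
\begin{equation}\label{eq:sum}
e(F)=\sum_{k=1}^me_k(u_k),\qquad\text{and}\qquad S(F,y)=\sum_{k=1}^mS\big(D_k(u_k),y^{(k)}\big)\quad\text{for }y\in\supp F.
\end{equation}
The second identity holds because both sides have the same increments between consecutive atoms and the same mean under $F$. Applying the first to $(1-s)D_{ab}(u)+s\delta_c$ with $a<c<b$ and letting $s\downarrow0$ proves \eqref{eq:additive}.

\medskip\noindent\emph{Step 2: The mixing measure.}
The distributional derivative $M_{ab}=-e_{ab}''$ is a locally finite measure on $(0,1)$, and $e_{ab}(u)=\int\kappa_\alpha(u)\diff M_{ab}(\alpha)$. Taking $u=1/2$ shows that $\|M_{ab}\|:=\int\alpha(1-\alpha)\diff M_{ab}(\alpha)$ is finite. The one-sided derivatives are
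\begin{equation}\label{eq:derivative}
e_{ab}'(u+)=\int_{\alpha>u}(1-\alpha)\diff M_{ab}-\int_{\alpha\le u}\alpha\diff M_{ab},\qquad
e_{ab}'(u-)=\int_{\alpha\ge u}(1-\alpha)\diff M_{ab}-\int_{\alpha<u}\alpha\diff M_{ab}.
\end{equation}
By \eqref{eq:additive}, $M_{ab}=M_{ac}+M_{cb}$. Choose a finite measure $\nu$ with respect to which all $M_{-n,n}$ are absolutely continuous. Put $N_y=M_{0y}$ for $y\ge0$ and $N_y=-M_{y0}$ for $y<0$. Let $Z$ be a countable dense set containing the discontinuities of the increasing function $y\mapsto\int\alpha(1-\alpha)\diff N_y$. For $z\in Z$, choose densities $\alpha\mapsto g_\alpha(z)$ of $N_z$ with respect to $\nu$. After changing them on a null set, they are finite and increasing in $z$ for every $\alpha$. Extend them by $g_\alpha(y)=\inf\{g_\alpha(z)\mid z\in Z,z\ge y\}$. This function is jointly measurable. Since $\|M_{yz}\|\to0$ as $z\downarrow y\notin Z$, we obtain
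\[
\diff M_{ab}(\alpha)=(g_\alpha(b)-g_\alpha(a))\diff\nu(\alpha)\quad\text{for all }a<b.
\]

We have $e_{ab}'(u+)\le\beta_{ab}(u)\le e_{ab}'(u+)+M_{ab}(\{u\})$. Hence
\begin{equation}\label{eq:tau}
\beta_{ab}(u)=e_{ab}'(u+)+\nu(\{u\})\big(\tau_u(a,b)-g_u(a)\big)
\end{equation}
for some $\tau_u(a,b)\in[g_u(a),g_u(b)]$, where we set $\tau_u(a,b)=g_u(a)$ if $\nu(\{u\})=0$ or $a=b$. As $\nu$ has countably many atoms, $\tau$ is jointly Borel. Define $T_\alpha$ and $S^\circ$ by \eqref{eq:mixture} from these data; monotonicity of $\tau_\alpha$ is proved in Step 3.

For $F=D_{ab}(u)$, we have $T_\alpha(F)=g_\alpha(a)$ if $\alpha<u$ and $T_\alpha(F)=g_\alpha(b)$ if $\alpha>u$. By \eqref{eq:derivative} and \eqref{eq:tau}, $S^\circ(F,a)-S^\circ(F,b)=\beta_{ab}(u)$, and $S^\circ(F,F)=e_{ab}(u)$ by \eqref{eq:entropy}. So $S$ and $S^\circ$ agree on the support of two-point laws. The rule $S^\circ$ also satisfies the second identity in \eqref{eq:sum}: split the integral \eqref{eq:layer} at the points $g_\alpha(z_k)$, and note that the point of $[g_\alpha(z_{k-1}),g_\alpha(z_k)]$ nearest to $T_\alpha(F)$ is $T_\alpha(D_k(u_k))$. Therefore $S(F,y)=S^\circ(F,y)$ for all $F\in\PP_0$ and $y\in\supp F$.

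\medskip\noindent\emph{Step 3: The tie-breaking is monotone.}
Let $a\le a'$ and $b\le b'$, with $a\le b$ and $a'\le b'$. We show that $\tau_\alpha(a,b)\le\tau_\alpha(a',b')$. This is clear if $\nu(\{\alpha\})=0$ or $b\le a'$. So let $\nu(\{\alpha\})>0$ and $a\le a'<b\le b'$. For small $t>0$, take $Q_0=D_{ab}(\alpha-t)$ and $Q_1=D_{a'b'}(\alpha+t)$. By \eqref{eq:two}, the ICL equals $(Q_0,Q_1)$ outside $[a',b)$, and both of its cdfs equal $\alpha$ on $[a',b)$. Since $\supp Q_i\subseteq\supp F_i$, \eqref{eq:sum} gives
\[
S(F_0,Q_0)+S(F_1,Q_1)=e_{aa'}(\alpha-t)+2e_{a'b}(\alpha)+e_{bb'}(\alpha+t).
\]
For the competitor $D_{ab}(\alpha)\st D_{a'b'}(\alpha)$, the corresponding sum is
\[
e_{ab}(\alpha)+e_{a'b'}(\alpha)+t\big(\beta_{a'b'}(\alpha)-\beta_{ab}(\alpha)\big).
\]
The two expressions agree at $t=0$ by \eqref{eq:additive}. So optimality of the ICL implies
\[
e_{bb'}'(\alpha+)-e_{aa'}'(\alpha-)\le\beta_{a'b'}(\alpha)-\beta_{ab}(\alpha).
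\]
Insert \eqref{eq:tau} and use the identities
\[
e_{a'b'}-e_{ab}=e_{bb'}-e_{aa'},\qquad
e_{aa'}'(\alpha-)=e_{aa'}'(\alpha+)+\nu(\{\alpha\})(g_\alpha(a')-g_\alpha(a)).
\]
What remains is $0\le\nu(\{\alpha\})(\tau_\alpha(a',b')-\tau_\alpha(a,b))$.

\medskip\noindent\emph{Step 4: Outcomes outside the support.}
Let $F\in\PP_0$, $y\notin\supp F$ and $u=F(y)$. Suppose first that $u=1$, or that $0<u<1$ and $T_u(F)\ge g_u(y)$. Let $a$ be the largest atom below $y$, and put $G=F+t(\delta_y-\delta_a)$ for small $t>0$. Propriety, \eqref{eq:sum} and \eqref{eq:additive} give
\[
t\big(S(F,y)-S(F,a)\big)=S(F,G)-e(F)\ge e(G)-e(F)=e_{ay}(u-t)-e_{ay}(u).
\]
So $S(F,y)-S(F,a)\ge-e_{ay}'(u-)$. Now $T_\alpha(F)\le g_\alpha(a)$ for $\alpha<u$ and $T_\alpha(F)\ge g_\alpha(y)$ for $\alpha\ge u$. By \eqref{eq:derivative}, this means that $-e_{ay}'(u-)=S^\circ(F,y)-S^\circ(F,a)$.

In the remaining case, $u=0$, or $0<u<1$ and $T_u(F)<g_u(y)$. Let $b$ be the smallest atom above $y$. The same argument with $G=F+t(\delta_y-\delta_b)$ gives
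\[
S(F,y)-S(F,b)\ge e_{yb}'(u+)=S^\circ(F,y)-S^\circ(F,b).
\]
In both cases $S(F,y)\ge S^\circ(F,y)$. Hence $\pi=S-S^\circ$, set to zero where $S^\circ=\infty$, is a penalty.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}

Along a segment, the integrand in \eqref{eq:entropy} is continuous, concave and nonnegative, so it is at most twice its value at the midpoint. By dominated convergence, a mixture with finite entropy is regular. It is ICL-optimal by Theorem \ref{thm:universality}.

Conversely, let $S$ be regular and ICL-optimal on $\PP$. By Theorem \ref{thm:finite}, $S=S^\circ+\pi$ on $\PP_0$ with a standard mixture $S^\circ$. Let $S^*$ be the lower mixture with the same $\nu$ and $g_\alpha$, and let $M_{ab}$ be as above. Both mixtures have the entropy $e^*$ in \eqref{eq:entropy}, and $e=e^*$ on $\PP_0$.

\medskip\noindent\emph{Step 1: $e\ge e^*$ on $\PP$.}
Let $\hat F_n$ be the empirical law of $n$ independent draws from $F$. By propriety, $e(F)=\E S(F,\hat F_n)\ge\E e^*(\hat F_n)$. The law of large numbers and Fatou's lemma give $e(F)\ge e^*(F)$. In particular, $e^*$ is finite on $\PP$, and hence continuous along segments.

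\medskip\noindent\emph{Step 2: $e\le e^*$ for compactly supported laws.}
Let $F\in\PP$ be supported in $[a,b]$, $a<b$. Fix $0<c<1/2$ and an integer $n\ge c^{-2}$, and put $F^c=(1-2c)F+c\delta_a+c\delta_b$. We construct a problem in which the ICL is constantly $F^c$, but a finitely supported competitor has an atom at $Y$.

With probability $c$, let $(\xi,Y)=(-1,b)$. With probability $c$, let $(\xi,Y)=(n,a)$. Otherwise, let $\xi$ be uniform on $(0,n)$ and $Y=F^{-1}(\xi-\lfloor\xi\rfloor)$. Then $Y$ has law $F^c$. Let $z\in[a,b)$ and $p=1-F(z)$. Any $C\in\LL(\xi)$ other than $\emptyset$ and $\Omega$ has probability $c+m$ with $0\le m\le1-2c$, and it meets at most one of the intervals $(j,j+1)$ partially. Therefore
\[
\prob(\{Y>z\}\cap C)\le mp+1/n\le mp+c^2\le(c+(1-2c)p)(c+m)=(1-F^c(z))\prob(C).
\]
For the last inequality, note that the difference of the two sides is $cm+(1-2c)cp-2cmp\ge cm(1-p)$. Thus the constant $1-F^c(z)$ equals $\E(\one\{Y>z\}\mid\LL(\xi))$, and $P_{Y\mid\LL(\xi)}=F^c$.

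Let $0<\delta\le c/2$. Choose $Q\in\PP_0$ supported in $[a,b]$, with atoms at $a$ and $b$, such that $\sup_z|Q(z)-F^c(z)|\le\delta$ and no value of the cdf $Q$ is an atom of $\nu$. For $0\le j<n$, let $y_j(x)$ equal $a$ for $x\le j$, $F^{-1}(x-j)$ for $j<x<j+1$, and $b$ for $x\ge j+1$. These functions are increasing, so for $0<\varepsilon<1$,
\[
G=(1-\varepsilon)Q+\frac\varepsilon n\sum_{j=0}^{n-1}\delta_{y_j(\xi)}\in\GG_{\LL(\xi)}.
\]
Almost surely $Y$ is an atom of $G\in\PP_0$, so $e(F^c)\le\E S(G,Y)=\E S^\circ(G,Y)$.

Let $B_\varepsilon$ be the set of levels within distance $\varepsilon$ of a value of the cdf $Q$ on $[a,b)$. For $\alpha\notin B_\varepsilon$, the laws $G$ and $Q$ have the same unique $\alpha$-quantile. Hence $S^\circ(G,Y)\le S^*(Q,Y)+M_{ab}(B_\varepsilon)$, and $\varepsilon\downarrow0$ gives $e(F^c)\le S^*(Q,F^c)$.

By \eqref{eq:layer} and \eqref{eq:decision}, the contribution of $(\alpha,\eta)$ to $S^*(Q,F^c)-e^*(F^c)$ vanishes unless $\alpha$ lies in the closed interval between $Q(I_{\alpha,\eta})$ and $F^c(I_{\alpha,\eta})$. In that case it is at most $\delta$, and we have $g_\alpha(a)\le\eta<g_\alpha(b)$ and $c/2\le\alpha\le1-c/2$. Consequently,
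\[
e(F^c)\le e^*(F^c)+\delta M_{ab}([c/2,1-c/2]).
\]
Letting $\delta\downarrow0$ and then $c\downarrow0$ proves $e(F)\le e^*(F)$.

\medskip\noindent\emph{Step 3: $e\le e^*$ on $\PP$.}
For $F\in\PP$, put $F_s=(1-s)\delta_0+sF$. A superscript $n$ indicates that the mass outside $[-n,n]$ is moved to the nearest endpoint, so that $F_s^n=(1-s)\delta_0+sF^n$. Let $\psi$ and $\psi_n$ be the supergradients in \eqref{eq:envelope} for the segments from $\delta_0$ to $F$ and to $F^n$, and fix $s\in(0,1)$.

We pass from $F_s$ to $F_s^n$ by moving one tail at a time. At each of the two steps, apply Lemma \ref{lem:local} to the pairs $(\mu,\mu')=(\delta_0,F(\cdot\mid(0,n]))$ and $(F(\cdot\mid[-n,0)),\delta_0)$, omitting a pair if the conditioning set is $F$-null. This gives
\begin{align*}
\int_{[-n,n]}\big(S(F_s,y)-S(F_s,0)\big)\diff F(y)&=\int_{[-n,n]}\big(S(F_s^n,y)-S(F_s^n,0)\big)\diff F(y)\\
&\le\psi_n(s)+F([-n,n]^c)\,S(F_s^n,0),
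\end{align*}
where we used $S\ge0$. By Steps 1 and 2 and \eqref{eq:entropy}, $e(F_s^n)=e^*(F_s^n)\uparrow e^*(F_s)<\infty$. Since $(1-s)S(F_s^n,0)\le e(F_s^n)$, the last term tends to zero. Supergradients of converging concave functions converge wherever the limit is differentiable. So $\psi(s)\le\frac{\mathrm d}{\mathrm ds}e^*(F_s)$ for almost all $s$, and \eqref{eq:envelope} yields $e(F)\le e^*(F)$. This proves the first assertion.

\medskip\noindent\emph{Step 4: The values of the rule.}
Fix $F\in\PP$ and $y\in\R$, and now let $F_s=(1-s)F+s\delta_y$. Define
\[
S^-(F,y)=e(F)+\lim_{s\downarrow0}\frac{e(F_s)-e(F)}s.
\]
Since $e(F_s)\le S(F,F_s)=(1-s)e(F)+sS(F,y)$, we have $S(F,y)\ge S^-(F,y)$. We may differentiate \eqref{eq:entropy} under the integral by monotone convergence. With $I=I_{\alpha,\eta}$, this gives
\[
S^-(F,y)=\iint\big[(1-\alpha)\one\{y\in I,\,F(I)<\alpha\}+\alpha\one\{y\notin I,\,F(I)>\alpha\}\big]\diff\eta\diff\nu(\alpha).
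\]
If $F$ has no ties, then $S^-(F,\cdot)=S^*(F,\cdot)$ by \eqref{eq:layer} and \eqref{eq:decision}. As $S(F,F)=S^*(F,F)<\infty$, the second assertion follows.

Finally, $S(F_s,y)=e(F_s)+(1-s)\psi(s)\to S^-(F,y)$ as $s\downarrow0$. So a continuous rule satisfies $S=S^-$. Integrating with respect to $F$ gives
\[
e(F)=e^*(F)-\iint\alpha(1-\alpha)\one\{F(I_{\alpha,\eta})=\alpha\}\diff\eta\diff\nu(\alpha).
\]
Since $e=e^*$, no $F\in\PP$ has ties, and $S=S^-=S^*$. \qed

\end{document}
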